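\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\RR{\mathbb{R}}
\def\div{\mathrm{div}}
\def\vphi{\varphi}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remarks}

\title{Fractional diffusion limit for collisional kinetic equations: A mass balance for slow particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Mellet's fractional diffusion limit for linear kinetic equations with a heavy-tailed equilibrium and a space-dependent cross-section. The proof is based on the mass balance of the particles whose speed is at most $\delta/\eps$. The $L^2$ estimate shows that their flux is small, and it provides a weak limit for the remaining particles. This limit solves an ordinary differential equation, from which the nonlocal operator is read off. No corrector or $\eps$-dependent auxiliary problem is needed, and the cross-section may be merely measurable. We also prove that the limit is unique, so that the whole family of solutions converges.
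\end{abstract}

\paragraph{Mathematics Subject Classification:} 76P05, 35B40, 35R11

\paragraph{Keywords:} Linear Boltzmann equation, heavy tails, fractional diffusion, anomalous diffusion limit, weak compactness.

\section{Introduction}

We are concerned with the limit $\eps\to0$ in the kinetic equation
\begin{equation}\label{eq:kin}
\left\{
\begin{array}{ll}
\eps^\alpha \pa_t f^\eps+\eps v\cdot\na_x f^\eps=L(f^\eps)\quad & x\in\RR^N,\ v\in\RR^N,\ t>0,\\[4pt]
f^\eps(x,v,0)=f_0(x,v) & x\in\RR^N,\ v\in\RR^N.
\end{array}\right.
\end{equation}
Here $\alpha\in(0,2)$ and $L(f)=K(f)-\nu f$ is a linear collision operator, with gain term and collision frequency
$$
K(f)(x,v)=\int_{\RR^N}\sigma(x,v,v')f(x,v')\,dv',\qquad
\nu(x,v)=\int_{\RR^N}\sigma(x,v',v)\,dv'.
$$
The exponent $\alpha$ is dictated by the equilibrium $F(v)$ of $L$, which behaves like $\kappa_0|v|^{-N-\alpha}$ at infinity.

\smallskip

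For rapidly decaying equilibria, the relevant time scale is $\eps^2$ and the limiting density solves a diffusion equation (see C.~Bardos, R.~Santos and R.~Sentis \cite{BSS}, and P.~Degond, T.~Goudon and F.~Poupaud \cite{DGP}). A classical way to see this is to pass to the limit in the conservation of mass, the flux being controlled by the $L^2$ dissipation and the second moment of $F$. In our setting that moment is infinite.

Fractional diffusion was derived from kinetic models by A.~Mellet, S.~Mischler and C.~Mouhot \cite{MMM}, with the Fourier transform, and by M.~Jara, T.~Komorowski and S.~Olla \cite{JKO}, with probabilistic tools. N.~Ben Abdallah, A.~Mellet and M.~Puel \cite{BMP} later developed a Hilbert expansion. For collision operators that do not depend on $x$, rates of convergence were obtained by E.~Bouin and C.~Mouhot \cite{BM} through spectral analysis, and by J.A.~Ca\~nizo, S.~Mischler and N.~Tassi \cite{CMT} through Wild sums.

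The theorem for space-dependent cross-sections is due to A.~Mellet \cite{M}. He tests \eqref{eq:kin} against the solution $\chi^\eps$ of
\begin{equation}\label{eq:aux}
\nu\chi^\eps-\eps v\cdot\na_x\chi^\eps=\nu\vphi(x,t).
\end{equation}
Beyond the $L^2$ estimate, three results are then required: the convergence of $\chi^\eps$ and $\pa_t\chi^\eps$, a bound on a remainder coming from the gain term, and the uniform convergence of $\eps^{-\alpha}\int\nu F(\chi^\eps-\vphi)\,dv$ to a singular integral. The last one depends on second order cancellations, which use the evenness of $\nu$ in $v$ and its regularity in $x$. This has become the standard method. It has been adapted to force fields \cite{AM}, to boundaries \cite{AS,CMP}, and to more general space-dependent cross-sections producing a drift \cite{D}.

\smallskip

We show that the classical argument still works, provided that the mass balance is written only for the \emph{slow} particles, $|\eps v|\le\delta$. By the Cauchy-Schwarz inequality their flux is $O(\delta^{1-\alpha/2})$, so their mass changes essentially by exchange with the \emph{fast} particles. The latter are described in the variable $w=\eps v$. In that variable, the $L^2$ estimate says that $f^\eps/F$ has a weak limit $\rho(x,t)+G(x,w,t)$, and \eqref{eq:kin} becomes
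\begin{equation}\label{eq:ode}
w\cdot\na_x(\rho+G)=-\nu_0(x)\,G,
\end{equation}
where $\nu_0$ is the limit of $\nu$ at large velocities. The mass balance becomes
\begin{equation}\label{eq:idea}
\pa_t\rho=\kappa_0\int_{|w|>\delta}\nu_0\,G\,\frac{dw}{|w|^{N+\alpha}}+O(\delta^{1-\alpha/2}).
\end{equation}
Solving \eqref{eq:ode} turns the integral in \eqref{eq:idea} into a nonlocal operator acting on $\rho$. Its kernel is symmetric and increases to the desired kernel as $\delta\downarrow0$. Thus the three results about $\chi^\eps$ are not needed, and the passage to the limit involves neither a Taylor expansion nor a principal value.

\smallskip

Several ingredients are borrowed. The $L^2$ estimate is that of \cite{DGP}. Equation \eqref{eq:ode} is a limiting form of the adjoint of \eqref{eq:aux}, and of the equation for the first corrector in \cite{BMP}; the integration along lines and the change of variable that give the kernel come from \cite{M}. Rescaling the large velocities is a familiar device \cite{MMM,BM,CHL}, and the velocity space is split into a body and a tail in the numerical scheme of L.~Wang and B.~Yan \cite{WY}. Fractional energy spaces are used to formulate limit problems in \cite{CMP,KOR}. Our contribution is to combine the truncated mass balance with the weak limit $G$, and to deduce the regularity of $\rho$ directly from \eqref{eq:ode}.

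\smallskip

The theorem is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. The standard $L^2$ estimate is proved in Appendix \ref{app}.

\section{Main result}\label{sec:main}

\subsection{Assumptions and asymptotic equation}

We make one assumption on the equilibrium and two on the cross-section.

\medskip
\noindent{\bf Assumption (H1)} {\it The function $F$ is positive and even, $\int_{\RR^N}F\,dv=1$, and for some $\alpha\in(0,2)$ and $\kappa_0>0$,
$$a(v):=|v|^{N+\alpha}F(v)\longrightarrow\kappa_0\quad\mbox{ as }|v|\to\infty.$$}

\noindent{\bf Assumption (H2)} {\it The cross-section is measurable, $L(F)=0$, and for some constants $\nu_1,\nu_2>0$,
$$\nu_1F(v)\le\sigma(x,v,v')\le\nu_2F(v).$$
Consequently $\nu_1\le\nu\le\nu_2$.}

\medskip
\noindent{\bf Assumption (H3)} {\it There is a Borel function $\nu_0:\RR^N\to[\nu_1,\nu_2]$ such that, for almost every $x$, $\nu(x,v)\to\nu_0(x)$ as $|v|\to\infty$.}

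\medskip

Let $L^2_{F^{-1}}=L^2(\RR^{2N};F^{-1}dx\,dv)$. For $f_0\in L^2_{F^{-1}}$, Equation \eqref{eq:kin} has a unique solution $f^\eps\in C([0,\infty);L^2_{F^{-1}})$ (see Appendix \ref{app}). We set $\rho_0=\int f_0\,dv$, which belongs to $L^2(\RR^N)$.

The asymptotic equation is
\begin{equation}\label{eq:limit}
\pa_t\rho+\kappa_0\mathcal L(\rho)=0,\qquad\rho(\cdot,0)=\rho_0,
\end{equation}
where
$$\mathcal L(\rho)(x)=\mathrm{PV}\int_{\RR^N}\gamma(x,y)\frac{\rho(x)-\rho(y)}{|x-y|^{N+\alpha}}\,dy$$
and
$$
\gamma(x,y)=\nu_0(x)\nu_0(y)\int_0^\infty z^\alpha e^{-z\,m(x,y)}\,dz,\qquad
m(x,y)=\int_0^1\nu_0((1-s)x+sy)\,ds.
$$
Both $m$ and $\gamma$ are symmetric and lie between two positive constants. The bilinear form associated with $\mathcal L$ is
$$
\mathcal E(u,\psi)=\frac12\int_{\RR^{2N}}\gamma(x,y)\frac{(u(x)-u(y))(\psi(x)-\psi(y))}{|x-y|^{N+\alpha}}\,dx\,dy.
$$
It is symmetric, nonnegative and continuous on $H^{\alpha/2}(\RR^N)$. This is a separable space in which $\mathcal D(\RR^N)$ is dense, and its norm is given by
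\begin{equation}\label{eq:norm}
\|u\|_{H^{\alpha/2}}^2=\|u\|_{L^2}^2+\int_{\RR^N}\|u(\cdot+w)-u\|_{L^2}^2\,d\mu(w),\qquad d\mu(w):=\frac{dw}{|w|^{N+\alpha}}.
\end{equation}
Given $T>0$, let $Q=\RR^N\times(0,T)$. A \emph{weak solution} of \eqref{eq:limit} is a function $\rho\in L^2(0,T;H^{\alpha/2}(\RR^N))$ such that, for all $\vphi\in\mathcal D(\RR^N\times[0,T))$,
\begin{equation}\label{eq:weak}
\int_Q\rho\,\pa_t\vphi\,dx\,dt+\int_{\RR^N}\rho_0\,\vphi(x,0)\,dx=\kappa_0\int_0^T\mathcal E(\rho,\vphi)\,dt.
\end{equation}

\subsection{The fractional diffusion limit}

\begin{theorem}\label{thm}
Suppose that (H1)--(H3) hold, and let $f_0\in L^2_{F^{-1}}$ and $T>0$. Then \eqref{eq:limit} has exactly one weak solution $\rho$, and as $\eps\to0$,
$$f^\eps\rightharpoonup\rho(x,t)F(v)\quad\mbox{ weakly-$*$ in }L^\infty(0,T;L^2_{F^{-1}}).$$
If $\nu_0$ is Lipschitz, then for every $\psi\in\mathcal D(\RR^N)$ the principal value $\mathcal L(\psi)$ exists at every point, belongs to $L^2(\RR^N)$, and satisfies
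\begin{equation}\label{eq:pv}
\mathcal E(u,\psi)=\int_{\RR^N}u\,\mathcal L(\psi)\,dx\quad\mbox{ for all }u\in H^{\alpha/2}(\RR^N).
\end{equation}
\end{theorem}

\begin{remark}
{\rm (i)} This contains the main theorem of \cite{M} (Theorem 2.2 there). Its assumptions (A1), (A2), (B1), (B2) imply (H1)--(H3). They also include a bound on $D_x\nu$, which makes $\nu_0$ Lipschitz. By \eqref{eq:pv}, $\rho$ then solves \eqref{eq:limit} in the distributional sense used in \cite{M}.

{\rm (ii)} The convergence does not require the following hypotheses of \cite{M}: the regularity of $\nu$ in $x$, its evenness in $v$, the uniformity of the limit in (H3), and the conditions $f_0\ge0$, $f_0\in L^1$.

{\rm (iii)} For $\sigma(x,v,v')=F(v)$ we have $\nu_0=1$ and $\gamma=\Gamma(1+\alpha)$. Then $\mathcal L$ is a multiple of $(-\Delta)^{\alpha/2}$, and we recover Theorem 2.1 of \cite{M}, first proved in \cite{MMM}.
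\end{remark}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Step 1 collects the a priori bounds. In Steps 2 and 3 we let $\eps\to0$ and obtain \eqref{eq:ode} and \eqref{eq:idea}. In Step 4 we let $\delta\to0$. Step 5 concerns the limit equation alone.

Throughout, $\|\cdot\|$ is the norm of $L^2(Q)$, and functions of $(x,v,t)$ are viewed as functions of $v$ with values in $L^2(Q)$. Constants $C$ do not depend on $\eps$ or $\delta$.

\paragraph{Step 1: A priori estimates.}
Define $\rho^\eps$ and $g^\eps$ by
$$\rho^\eps=\int_{\RR^N}f^\eps\,dv,\qquad f^\eps=(\rho^\eps+g^\eps)F.$$
Our starting point is the usual dissipation inequality, proved in Appendix \ref{app}.

\begin{lemma}\label{lem}
For all $t\ge0$,
$$
\|f^\eps(t)\|^2_{L^2_{F^{-1}}}+\frac{2\nu_1}{\eps^\alpha}\int_0^t\int_{\RR^{2N}}|g^\eps|^2F\,dx\,dv\,ds\le\|f_0\|^2_{L^2_{F^{-1}}}.
$$
\end{lemma}

In particular, by the Cauchy-Schwarz inequality, $\rho^\eps$ is bounded in $L^\infty(0,T;L^2(\RR^N))$. Since $L(F)=0$, dividing \eqref{eq:kin} by $F$ gives
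\begin{equation}\label{eq:h}
(\eps^\alpha\pa_t+\eps v\cdot\na_x)(\rho^\eps+g^\eps)=q^\eps,\qquad q^\eps:=\frac{L(f^\eps)}F=k^\eps-\nu g^\eps,
\end{equation}
where $k^\eps=K(g^\eps F)/F$. Assumption (H2) gives $|k^\eps|^2\le\nu_2^2\int|g^\eps|^2F\,dv'$. The lemma therefore implies
\begin{equation}\label{eq:bounds}
\eps^{-\alpha}\int_{\RR^N}\|g^\eps(v)\|^2F(v)\,dv\le C,\qquad\sup_v\|k^\eps(v)\|\le C\eps^{\alpha/2}.
\end{equation}

\paragraph{Step 2: The fast particles.}
Under the change of variable $w=\eps v$,
\begin{equation}\label{eq:scale}
\eps^{-\alpha}F(v)\,dv=a(w/\eps)\,d\mu(w).
\end{equation}
Fix $R$ such that $\kappa_0/2\le a(v)\le2\kappa_0$ for $|v|>R$. By \eqref{eq:bounds} and \eqref{eq:scale}, the functions
$$G^\eps(w)=g^\eps(w/\eps)\,\mathbf 1_{\{|w|>\eps R\}}$$
are bounded in $L^2(d\mu\,dx\,dt)$. Every sequence $\eps\to0$ thus has a subsequence along which
$$
\rho^\eps\rightharpoonup\rho\ \mbox{ weakly-$*$ in }L^\infty(0,T;L^2(\RR^N)),\qquad
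G^\eps\rightharpoonup G\ \mbox{ weakly in }L^2(d\mu\,dx\,dt).
$$
We work along such a subsequence. Since $f^\eps$ is bounded in $L^\infty(0,T;L^2_{F^{-1}})$ and $g^\eps F\to0$ in $L^2(0,T;L^2_{F^{-1}})$, we have $f^\eps\rightharpoonup\rho F$ weakly-$*$ in the former space. We must identify $\rho$.

Fix $\delta>0$ and take $\eps<\delta/R$. The set $\{|w|>\delta\}$ has finite $\mu$-measure, so on this set $k^\eps(w/\eps)\to0$ in $L^2(d\mu\,dx\,dt)$ by \eqref{eq:bounds}. On the same set, $\nu(x,w/\eps)$ and $a(w/\eps)$ are uniformly bounded and converge almost everywhere to $\nu_0(x)$ and $\kappa_0$. One can pass to the limit in the product of such factors with a weakly convergent sequence in $L^2$, by moving them onto the test function and using dominated convergence. Hence
\begin{equation}\label{eq:q}
q^\eps(w/\eps)\rightharpoonup-\nu_0G,\qquad a(w/\eps)\,q^\eps(w/\eps)\rightharpoonup-\kappa_0\nu_0G
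\end{equation}
weakly in $L^2(\{|w|>\delta\}\times Q;d\mu\,dx\,dt)$. For $|w|>\delta$, Equation \eqref{eq:h} reads
$$(\eps^\alpha\pa_t+w\cdot\na_x)(\rho^\eps+G^\eps)=q^\eps(w/\eps).$$
Letting $\eps\to0$, and recalling that $\delta$ is arbitrary, we find that \eqref{eq:ode} holds in the sense of distributions on $\{w\ne0\}\times Q$.

\paragraph{Step 3: The mass balance of the slow particles.}
Introduce their density and flux:
$$
\rho^\eps_\delta=\int_{|\eps v|\le\delta}f^\eps\,dv,\qquad
j^\eps_\delta=\eps^{-\alpha}\int_{|\eps v|\le\delta}\eps v\,f^\eps\,dv=\eps^{-\alpha}\int_{|\eps v|\le\delta}\eps v\,g^\eps F\,dv.
$$
The last equality holds because $F$ is even. We integrate \eqref{eq:kin} over $\{|\eps v|\le\delta\}$. Since $\int_{\RR^N}L(f^\eps)\,dv=0$, the collision term can be written as an integral over the complementary set, and \eqref{eq:scale} gives
\begin{equation}\label{eq:mass}
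\pa_t\rho^\eps_\delta+\div_x\,j^\eps_\delta=-\int_{|w|>\delta}a(w/\eps)\,q^\eps(w/\eps)\,d\mu(w).
\end{equation}
By \eqref{eq:q}, the right hand side converges weakly in $L^2(Q)$ to $\kappa_0S_\delta$, where
$$S_\delta=\int_{|w|>\delta}\nu_0\,G(w)\,d\mu(w).$$
On the left hand side we apply the Cauchy-Schwarz inequality to each term. For all $t\ge0$, including $t=0$,
$$
\|\rho^\eps(t)-\rho^\eps_\delta(t)\|_{L^2(\RR^N)}^2\le\|f_0\|^2_{L^2_{F^{-1}}}\int_{|v|>\delta/\eps}F\,dv\longrightarrow0\quad\mbox{ as }\eps\to0.
$$
For the flux we use \eqref{eq:bounds}, and then \eqref{eq:scale} in the region $|v|>R$:
$$
\|j^\eps_\delta\|^2\le C\eps^{-\alpha}\int_{|\eps v|\le\delta}|\eps v|^2F\,dv
\le C\Big(R^2\eps^{2-\alpha}+2\kappa_0\int_{|w|\le\delta}|w|^2\,d\mu\Big)\le C\delta^{2-\alpha}.
$$
Testing \eqref{eq:mass} against $\vphi\in\mathcal D(\RR^N\times[0,T))$ and letting $\eps\to0$, we obtain the precise form of \eqref{eq:idea}:
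\begin{equation}\label{eq:delta}
\left|\int_Q\big(\rho\,\pa_t\vphi+\kappa_0S_\delta\,\vphi\big)\,dx\,dt+\int_{\RR^N}\rho_0\,\vphi(x,0)\,dx\right|\le C\delta^{1-\alpha/2}\|\na_x\vphi\|.
\end{equation}

\paragraph{Step 4: The nonlocal operator.}
The parameter $\eps$ has now disappeared. The next proposition allows us to let $\delta\to0$ in \eqref{eq:delta}, and so shows that $\rho$ is a weak solution of \eqref{eq:limit}.

\begin{proposition}\label{prop}
Let $\rho\in L^2(Q)$ and $G\in L^2(d\mu\,dx\,dt)$ satisfy \eqref{eq:ode}. Then $\rho\in L^2(0,T;H^{\alpha/2}(\RR^N))$ and, for all $\vphi\in\mathcal D(\RR^N\times[0,T))$,
$$\lim_{\delta\to0}\int_QS_\delta\,\vphi\,dx\,dt=-\int_0^T\mathcal E(\rho,\vphi)\,dt.$$
\end{proposition}

\begin{proof}
Let $U=\rho+G$. The variables $w$ and $t$ are parameters in \eqref{eq:ode}. For almost every $(w,t)$ we thus have $U\in L^2(\RR^N)$ and $w\cdot\na_xU=-\nu_0G\in L^2(\RR^N)$. The inequality $\|U(\cdot+w)-U\|_{L^2_x}\le\|w\cdot\na_xU\|_{L^2_x}$ and the relation $\rho=U-G$ give
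$$\|\rho(\cdot+w)-\rho\|\le(\nu_2+2)\,\|G(w)\|,$$
where translations act on $x$ only. Squaring and integrating against $\mu$, we get $\rho\in L^2(0,T;H^{\alpha/2})$ by \eqref{eq:norm}.

Next we solve \eqref{eq:ode} for fixed $(w,t)$. On almost every line parallel to $w$, the function $z\mapsto U(x-zw)$ belongs to $H^1(\RR)$, hence is bounded, and its derivative is $\nu_0(U-\rho)$. The integrating factor
$$P(z)=e^{-\int_0^z\nu_0(x-sw)\,ds}=e^{-z\,m(x,x-zw)}\le e^{-\nu_1z}$$
satisfies $P'=-\nu_0P$ and $(PU)'=-\nu_0P\rho$ along the line. Integrating these two identities over $(0,\infty)$ gives $\int_0^\infty\nu_0P\,dz=1$ and $U(x)=\int_0^\infty\nu_0P\rho\,dz$. Thus, almost everywhere and with $t$ omitted,
$$G(x,w)=\int_0^\infty\nu_0(x-zw)\,e^{-z\,m(x,x-zw)}\big[\rho(x-zw)-\rho(x)\big]\,dz.$$

We insert this formula in $\int_QS_\delta\,\vphi\,dx\,dt$. The resulting integral converges absolutely, since the integral of the modulus is at most $2\nu_2^2\nu_1^{-1}\mu(\{|w|>\delta\})\|\rho\|\,\|\vphi\|$. For fixed $x$ and $z$, put $y=x-zw$. Then $d\mu(w)=z^\alpha|x-y|^{-N-\alpha}dy$, and the condition $|w|>\delta$ becomes $z<|x-y|/\delta$. Therefore
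$$
\int_QS_\delta\,\vphi\,dx\,dt=\int_0^T\!\!\int_{\RR^{2N}}\gamma_\delta(x,y)\frac{\rho(y)-\rho(x)}{|x-y|^{N+\alpha}}\,\vphi(x)\,dx\,dy\,dt,
$$
with
$$\gamma_\delta(x,y)=\nu_0(x)\nu_0(y)\int_0^{|x-y|/\delta}z^\alpha e^{-z\,m(x,y)}\,dz.$$
As $\gamma_\delta$ is symmetric, exchanging $x$ and $y$ shows that this quantity equals
$$
-\frac12\int_0^T\!\!\int_{\RR^{2N}}\gamma_\delta(x,y)\frac{(\rho(x)-\rho(y))(\vphi(x)-\vphi(y))}{|x-y|^{N+\alpha}}\,dx\,dy\,dt.
$$
For $x\neq y$ we have $0\le\gamma_\delta\uparrow\gamma$ as $\delta\downarrow0$. Since $\rho$ and $\vphi$ belong to $L^2(0,T;H^{\alpha/2})$, dominated convergence concludes the proof.
\end{proof}

\paragraph{Step 5: Uniqueness and conclusion.}
Uniqueness follows from the classical device of integrating in time. Let $u$ be the difference of two weak solutions, and let $W(t)=\int_0^tu(s)\,ds$. In \eqref{eq:weak}, take $\vphi=\psi(x)\int_t^T\eta(s)\,ds$ with $\psi\in\mathcal D(\RR^N)$ and $\eta\in\mathcal D(0,T)$. We find
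$$\int_{\RR^N}u(t)\,\psi\,dx+\kappa_0\,\mathcal E(W(t),\psi)=0\quad\mbox{ for a.e. }t.$$
By density and separability, this holds for all $\psi\in H^{\alpha/2}$, outside a single null set of times. Choosing $\psi=u(t)=W'(t)$ and integrating in $t$, we get
$$\|u\|^2+\frac{\kappa_0}2\,\mathcal E(W(T),W(T))=0,$$
so $u=0$. The limit $\rho$ is therefore independent of the subsequence chosen in Step~2, and the whole family $f^\eps$ converges to $\rho F$.

\smallskip

Finally we check \eqref{eq:pv}, whose only role is to match the formulation of \cite{M}. Let $\mathcal L_r$ be defined as $\mathcal L$, with the integral restricted to $|x-y|>r$. It is bounded on $L^2(\RR^N)$ by Young's inequality. The symmetry of $\gamma$ and dominated convergence give $\int u\,\mathcal L_r(\psi)\,dx\to\mathcal E(u,\psi)$ as $r\to0$. If $\nu_0$ is Lipschitz, then so is $\gamma=\Gamma(1+\alpha)\nu_0(x)\nu_0(y)\,m^{-1-\alpha}$, and
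$$\gamma(x,y)(\psi(x)-\psi(y))=\gamma(x,x)\na\psi(x)\cdot(x-y)+O(|x-y|^2)$$
uniformly. The first term is odd in $x-y$, so it contributes nothing on annuli centered at $x$. Hence $\mathcal L_r(\psi)-\mathcal L_1(\psi)$, which is supported in a fixed compact set, converges uniformly as $r\to0$. It follows that $\mathcal L_r(\psi)\to\mathcal L(\psi)$ pointwise and in $L^2(\RR^N)$. This gives \eqref{eq:pv}, and Theorem \ref{thm} is proved. \qed

\appendix

\section{A priori estimates}\label{app}

By (H2) and the Cauchy-Schwarz inequality, $|K(f)|\le\nu_2F\,(\int f^2F^{-1}dv')^{1/2}$. Thus $L$ is bounded on $L^2_{F^{-1}}$. Free transport is a unitary group on this space, and a bounded perturbation of the generator of a $C_0$ semigroup is again a generator, with the same domain \cite[Chapter 3, Theorem 1.1]{P}. So \eqref{eq:kin} has a unique solution in $C([0,\infty);L^2_{F^{-1}})$, given by Duhamel's formula. In particular, the equation holds weakly in $(x,t)$ for almost every $v$, which is how it is used in Section \ref{sec:proof}.

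\begin{proof}[Proof of Lemma \ref{lem}]
We follow \cite{DGP}. Fix $x$, write $f=hF$ and $\rho=\int f\,dv$, and let a prime denote evaluation at $v'$. Both marginals of the measure $\sigma(x,v,v')F'\,dv\,dv'$ have density $\nu F$: one by the definition of $\nu$, the other because $L(F)=0$. Hence
\begin{align*}
\int_{\RR^N}L(f)\,h\,dv&=\int_{\RR^{2N}}\sigma F'\,hh'\,dv\,dv'-\int_{\RR^N}\nu Fh^2\,dv\\
&=-\frac12\int_{\RR^{2N}}\sigma F'(h-h')^2\,dv\,dv'\\
&\le-\frac{\nu_1}2\int_{\RR^{2N}}FF'(h-h')^2\,dv\,dv'=-\nu_1\int_{\RR^N}(h-\rho)^2F\,dv.
\end{align*}
If $f_0$ lies in the domain of the skew-adjoint operator $v\cdot\na_x$, then $f^\eps$ stays in this domain and is $C^1$ in time. Taking the scalar product of \eqref{eq:kin} with $f^\eps$, we obtain
$$\frac{\eps^\alpha}2\frac d{dt}\|f^\eps\|^2_{L^2_{F^{-1}}}\le-\nu_1\int_{\RR^{2N}}|g^\eps|^2F\,dx\,dv.$$
Integration in time proves the lemma for such data, and the general case follows by density.
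\end{proof}

\end{document}
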